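\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\sY}{\mathsf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\mathrm{Law}}

\title[Large deviations for critical and distributional kernels]{Large deviations for interacting diffusions with critical and distributional kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

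\begin{document}

\begin{abstract}
We prove a large deviation principle on path space for the empirical measure of mean-field interacting diffusions with kernels in $L^q_tL^p_x$, $d/p+2/q\le1$, and with distributional kernels in $L^q_tB^{-\beta}_{p,\infty}$, $\beta<1/2$, $\beta+d/p+2/q\le1$. The critical line is included, with a restriction only at $q=\infty$. The initial law is arbitrary, and the kernel may be regularised at any rate or not at all. Counterexamples show that for $q<\infty$ this range of exponents is exact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large deviations of $N$ Brownian particles in $\R^d$ that interact through their empirical measure $z^N=\frac1N\sum_i\delta_{X^i}$. On $[0,T]$ the particles solve
\begin{equation}\label{sys}
dX^i_t=\psi\Big(X^i_t,z^N_t,\frac1N\sum_{j\ne i}\varphi_t(X^i_t-X^j_t)\Big)dt+\frac1N\sum_{j\ne i}K_t(X^i_t-X^j_t)\,dt+dW^i_t,
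\end{equation}
with independent Brownian motions $W^i$ and i.i.d.\ initial positions of law $\rho_0$. The kernel $\varphi$ is a function and may act nonlinearly. The kernel $K$ acts linearly and may be a distribution. The formal limit of \eqref{sys} is the McKean--Vlasov equation
\begin{equation}\label{mv}
dX_t=b_t(X_t,\law(X_t))\,dt+dW_t,\qquad b_t(x,\rho):=\psi\big(x,\rho,\varphi_t*\rho(x)\big)+K_t*\rho(x).
\end{equation}

For regular kernels the large deviation principle (LDP) is classical \cite{DG,BDF,Fis}. Our starting point is the theorem of Hoeksema, Holding, Maurelli and Tse \cite[Theorem 1.1]{HHMT}. They prove an LDP on path space when $K=0$, $\psi$ is Lipschitz, $\rho_0$ has all exponential moments, and $\varphi\in L^q_tL^p_x+L^\infty$ with $p,q\ge2$ and $d/p+2/q<1$. Their method is a change of measure from independent particles. As they observe, it cannot work once the particle law is singular with respect to Wiener measure. More singular kernels have been treated at the level of time marginals by using their special structure \cite{Fon,CG,Hes}.

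Here we find the full range of exponents for kernels with no structure, including those of negative regularity.

\begin{ass}\label{A}
The initial law $\rho_0\in\cP(\R^d)$ is arbitrary, and:
\begin{enumerate}[label=(\roman*)]
\item $\psi:\R^d\times\cP(\R^d)\times\R^d\to\R^d$ is continuous and $|\psi(x,\rho,z)|\le L(1+|z|)$;
\item $\varphi\in L^{q_0}_tL^{p_0}_x+L^\infty$, where $d/p_0+2/q_0\le1$;
\item $K\in L^q_tB^{-\beta}_{p,\infty}+L^\infty$, where $0<\beta<1/2$ and $\beta+d/p+2/q\le1$;
\item if equality holds in (ii) with $q_0=\infty$, or in (iii) with $q=\infty$, then $d\ge2$ and the kernel concerned is a norm limit of bounded functions.
\end{enumerate}
\end{ass}

We give meaning to \eqref{sys} through \emph{regularisations}, which are sequences of bounded kernels $(\varphi^n,K^n)$ approximating $(\varphi,K)$; see Definition \ref{reg}. Mollifications at arbitrary scales are regularisations, and so are all sequences of bounded kernels that converge in norm.

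Let $S=C([0,T];\R^d)$, and give $\cP(S)$ the weak topology. Write $R$ for relative entropy and $\W$ for Wiener measure with initial law $\rho_0$. Set
\begin{align*}
\sY_0&=\big\{g\ge0:\ (g-\eps t^{-1/2})^+\in L^2(0,T)\text{ for all }\eps>0\big\},\\
\cD&=\big\{\mu\in\cP(S):\ t\mapsto\|b_t(\cdot,\mu_t)\|_{L^\infty}\text{ belongs to }\sY_0\big\}.
\end{align*}
For $\mu\in\cD$, the equation $dX_t=b_t(X_t,\mu_t)\,dt+dW_t$ with $X_0\sim\rho_0$ has a unique solution law $\W^\mu$ (Lemma \ref{lin}). Define
\[
\cF(\mu)=\begin{cases}R(\mu\|\W^\mu)&\text{if }\mu\in\cD,\\+\infty&\text{otherwise}.\end{cases}
\]

\begin{thm}\label{main}
Let Assumption \ref{A} hold, and let $(\varphi^n,K^n)$ be any regularisation.
\begin{enumerate}[label=(\alph*)]
\item The laws $Q^N$ of $z^N$, for the system \eqref{sys} with kernels $(\varphi^N,K^N)$, satisfy the LDP on $\cP(S)$ with speed $N$ and good rate function $\cF$.
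\item For fixed $N$, the laws of the systems with kernels $(\varphi^n,K^n)$ are tight as $n\to\infty$. Their limit points solve \eqref{sys}, the integral of $K$ being defined by mollification. The LDP in (a) holds for every choice of these limit points.
\item Suppose that $\psi$ is Lipschitz in $(\rho,z)$, uniformly in $x$, for the bounded Lipschitz metric. Then \eqref{mv} has exactly one solution law in $\cD$, and in both (a) and (b) $z^N$ converges to it almost surely.
\item If the inequalities in (ii) and (iii) are strict, then $\cD$ may be replaced by $\{\mu:R(\mu\|\W)<\infty\}$ in the definition of $\cF$.
\end{enumerate}
\end{thm}

The conditions on the exponents cannot be weakened.

\begin{thm}\label{sharp}
Let $\rho_0=\delta_0$, $\psi=0$, $p,q\in[1,\infty]$ and $\beta>0$. Suppose that $\beta\ge1/2$ or $\beta+d/p+2/q>1$. Then there are bounded kernels $K^N$, convergent in the norm of $L^q_tB^{-\beta}_{p,\infty}$, for which $Q^N$ satisfies no LDP at speed $N$, whatever the rate function. The same is true for $L^q_tL^p_x$ when $d/p+2/q>1$.
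\end{thm}

Thus, for $q<\infty$, the LDP holds for all regularisations of all kernels in $L^q_tB^{-\beta}_{p,\infty}$ \emph{if and only if} $\beta<1/2$ and $\beta+d/p+2/q\le1$.

Theorem \ref{main} contains \cite[Theorem 1.1]{HHMT} (Remark \ref{old}). It removes the moment condition, and for the LDP also the Lipschitz condition. The following kernels are new examples:
\begin{itemize}
\item any $\varphi\in C([0,T];L^d)$, for $d\ge2$;
\item $\varphi(x)=|x|^{-\alpha}$ in $d=1$, for all $\alpha<1$ instead of $\alpha<1/2$;
\item $K=\operatorname{div}A$, for any bounded matrix field $A$ that is H\"older continuous of order greater than $1/2$.
\end{itemize}
We do not prove that the limit point in (b) is unique, and the LDP does not require it. The Keller--Segel kernel violates (iv) and is not covered.

The proof studies \eqref{sys} under controls of bounded entropic cost. Its main step is a bound, uniform in $N$, on a functional that behaves like an $L^\sigma$ norm of the drift for some $\sigma>1$, but remains finite when the drift is a distribution. In the limit the time marginals turn out to be so regular that $b_t(\cdot,\mu_t)$ is a bounded function, although the force between two particles is not a function at all. The lower bound comes from a feedback control and needs no uniqueness for \eqref{mv}.

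\medskip
\paragraph{\bf\em Organization and highlights of the paper.}
Section \ref{s2} contains the drift estimate, Proposition \ref{key}. Section \ref{s3} treats the mean-field equation. Theorem \ref{main} is proved in Section \ref{s4}, and Theorem \ref{sharp} in Section \ref{s5}.

\section{A drift estimate without change of measure}\label{s2}

\subsection{Notations and preliminary results}

Kernels are extended by zero outside $[0,T]$. Constants implied by $\lesssim$ never depend on $N$. In this section they depend only on $d$, $T$ and the exponents.

After lowering $q_0$ and $q$, we may assume that equality holds in (ii) and (iii). If $p\le2$, then $d=1$ and $\beta+1/p<1$, so Besov embedding lets us take $p>2$ while keeping $\beta<1/2$. Hence $p,q>2$ and $p_0,q_0>1$. Fix $\sigma,m>1$ with
\begin{equation}\label{sigma}
\sigma<2-2\beta,\qquad \sigma m\le p_0\wedge q_0,\qquad 2m\le p\wedge q.
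\end{equation}
When the two kernels are treated together, we write $k$ for either of them and $L^q_tE$ for its space.

\begin{defi}\label{reg}
Bounded Borel kernels $(\varphi^n,K^n)$ form a \emph{regularisation} if $\varphi^n\to\varphi$ locally in measure, $K^n\to K$ as distributions, and the following holds. For each $\eps>0$ there is $C_\eps$ such that every $k^n$ splits as $k'+k''$ with
\begin{equation}\label{split}
|k''|\le C_\eps,\qquad \|k'\|_{L^q(J;E)}\le\eps\quad\text{for all intervals $J$ with }|J|\le1/C_\eps.
\end{equation}
\end{defi}

The kernels $\varphi$ and $K$ themselves admit such splittings. This follows from absolute continuity of the integral if $q<\infty$, and from (iv) otherwise. Consequently \eqref{split} holds for mollifications, for truncations of $\varphi$, and for norm-convergent sequences of bounded kernels.

Let $\langle G\rangle_r(t,x)$ be the mean of $G\ge0$ over the cylinder $\mathsf Q_r(t,x)=(t-r^2,t+r^2)\times B_r(x)$. The maximal function and the Morrey norm are
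\[
MG=\sup_{r>0}\langle G\rangle_r,\qquad [G]=\sup_{r>0}\,(r\wedge1)^\sigma\big\|\langle G^m\rangle_r\big\|_\infty^{1/m}.
\]
We have $[MG]\lesssim[G]$, as in \cite{CF}. Indeed, to estimate $MG$ on $\mathsf Q_r$, apply the $L^m$ maximal inequality to the part of $G$ inside $\mathsf Q_{3r}$. For the remaining part only radii larger than $r$ matter. H\"older's inequality gives
\begin{equation}\label{hold}
\langle|f|^\gamma\rangle_r^{1/\gamma}\lesssim r^{-d/p-2/q}\|f\|_{L^q_tL^p_x}\qquad(1\le\gamma\le p\wedge q).
\end{equation}
Used with $(p_0,q_0)$, this yields $[|f|^\sigma]\lesssim\|f\|_{L^{q_0}_tL^{p_0}_x}^\sigma$.

Let $\Gamma$ be the backward heat kernel, with the sign chosen so that $(\partial_t+\Delta)\Gamma=\delta$. Take $\chi\in C_c^\infty(\mathsf Q_1(0,0))$ equal to $1$ near the origin, and put $\chi_a(t,x)=\chi(4^at,2^ax)$ for integers $a\ge0$. Then
\[
(\partial_t+\Delta)(\chi_a\Gamma)=\delta-\eta_a,\qquad \eta_a(t,x)=2^{a(d+2)}\eta_0(4^at,2^ax),
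\]
where $\eta_0\in C_c^\infty(\mathsf Q_1(0,0))$ has integral one. For a space-time distribution $f$ set
\[
w_a=\big((\chi_a-\chi_{a+1})\Gamma\big)*f,\qquad f_a=(\partial_t+\Delta)w_a=(\eta_{a+1}-\eta_a)*f.
\]
We say that $(F_a)_{a\ge0}$ \emph{dominates} $f$ if, whenever $|y-x|\le2^{-a}$,
\[
\big(|\eta_a*f|+|f_a|+2^{-a}|\nabla f_a|+4^a|w_a|+2^a|\nabla w_a|\big)(t,y)\le F_a(t,x).
\]
All the convolution kernels here are parabolic rescalings of fixed test functions. Hence, if $f=f^0+\operatorname{div}f^1$, we may take
\begin{equation}\label{dom}
F_a=C\big\langle|f^0|+2^a|f^1|\big\rangle_{2^{1-a}}.
\end{equation}
Write $\|K\|$ for the norm in $L^q_tB^{-\beta}_{p,\infty}+L^\infty$.

\begin{lm}\label{morrey}
Every $K$ is dominated by a sequence with $F_a\lesssim2^a\|K\|$ and
\[
\Big[\sum_a2^{a(\sigma-2)}F_a^2\Big]\lesssim\|K\|^2.
\]
\end{lm}

\begin{proof}
For the bounded part take $F_a$ constant. For the Besov part use \eqref{dom} with $f^0=e^{4^{-a}\Delta}K$ and $f^1=-\int_0^{4^{-a}}\nabla e^{\tau\Delta}K\,d\tau$. The heat semigroup estimates give $\||f^0|+2^a|f^1|\|_{L^q_tL^p_x}\lesssim2^{a\beta}\|K\|$, and $F_a$ satisfies the same bound. Since $d/p+2/q=1-\beta$, \eqref{hold} yields
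\[
F_a\lesssim2^a\|K\|,\qquad \langle F_a^{2m}\rangle_r^{1/2m}\lesssim2^a\|K\|\min\{1,(r2^a)^{\beta-1}\}.
\]
It remains to note that $\sum_a(r2^a)^\sigma\min\{1,(r2^a)^{2\beta-2}\}\lesssim1$, because $\sigma<2-2\beta$.
\end{proof}

We now define the functional that replaces the $L^\sigma$ norm of a drift. Let $V$ be a continuous process with $V_0=0$, constant after time $T$. With $\omega_a(t)=4^ae^{-4^at}\mathbf 1_{t\ge0}$, put
\begin{gather*}
D_a[V](t)=\int_0^t\omega_a(t-s)\,dV_s,\qquad H_a(y)=\frac{|y|^2}{2^a+|y|},\\
\cS(V)=\sum_{a\ge0}2^{a(\sigma-1)}\,\E\int_0^\infty H_a(D_a[V](t))\,dt.
\end{gather*}
The first integral is defined by integration by parts. The function $H_a$ is convex and lies between $\frac12\min\{|y|,2^{-a}|y|^2\}$ and $\min\{|y|,2^{-a}|y|^2\}$. Also $H_a(2y)\le4H_a(y)$ and $\sum_a2^{a(\sigma-1)}H_a(y)\lesssim|y|^\sigma$. Therefore $\cS$ is convex, and, using Jensen's inequality for the second bound,
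\begin{equation}\label{Sprop}
\cS(V\pm V')\le2\cS(V)+2\cS(V'),\qquad \cS\Big(\int_0^\cdot v_s\,ds\Big)\lesssim\E\int_0^T|v_s|^\sigma ds.
\end{equation}

\subsection{The main estimate}

\begin{prop}\label{key}
Let $J=[t_0,t_1]\subset[0,T]$. Let $dZ_t=v_t\,dt+\sqrt2\,dB_t$ on $J$, where $B$ is a Brownian motion, $Z_{t_0}$ is arbitrary and $\E\int_J|v|^2<\infty$. Put $V_t=\int_0^t\mathbf 1_Jv\,ds$. Then, for Borel $G\ge0$, bounded Borel $K$ and integers $c\ge0$,
\begin{align}
\E\int_JG(t,Z_t)\,dt&\lesssim[G]\,(1+\cS(V)),\label{k1}\\
\cS\Big(\int_0^\cdot\mathbf 1_JK_s(Z_s)\,ds\Big)&\lesssim\|K\|\,(1+\cS(V))\qquad\text{if }\|K\|\le1,\label{k2}\\
\E\sup_{t\in J}\Big|\int_{t_0}^t(K-\eta_c*K)(s,Z_s)\,ds\Big|&\lesssim2^{-c(\sigma-1)}\|K\|\,(1+\cS(V)).\label{k3}
\end{align}
\end{prop}

\begin{proof}
For bounded $f$ we have $f=\eta_c*f+\sum_{a\ge c}f_a$ almost everywhere, with bounded partial sums. By Girsanov's theorem $Z_t$ has a density for $t>t_0$, so this expansion may be integrated along $Z$.

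\emph{Step 1: a single scale.} Write $D_a=D_a[V]$ and $Z^a=Z-4^{-a}D_a$. Since $d(4^{-a}D_a)=dV-D_a\,dt$, we have $dZ^a=D_a\,dt+\sqrt2\,dB$ on $J$. It\^o's formula gives
\begin{equation}\label{ito}
f_a(t,Z_t)\,dt=d\big(w_a(t,Z^a_t)\big)-\sqrt2\,\nabla w_a(t,Z^a_t)\,dB_t+R_a\,dt,
\end{equation}
where
\[
R_a=f_a(t,Z_t)-f_a(t,Z^a_t)-D_a\cdot\nabla w_a(t,Z^a_t).
\]
Let $(F_a)$ dominate $f$, and let $\vartheta>0$ be such that $F_a\le2^a\vartheta$ everywhere. Define $\tilde F_a=F_a(t,Z_t)$ if $|D_a|\le2^a$, and $\tilde F_a=2^a\vartheta$ otherwise. In the first case $|Z-Z^a|\le2^{-a}$. So in both cases
\begin{equation}\label{wb}
4^a|w_a(t,Z^a_t)|+2^a|\nabla w_a(t,Z^a_t)|\le\tilde F_a,\qquad|R_a|\le2^{1-a}\tilde F_a|D_a|.
\end{equation}
In the first case we apply Young's inequality, and in the second we use $2^a<|D_a|\le2H_a(D_a)$. This gives
\begin{equation}\label{Rb}
|R_a|+\vartheta^{-1}2^{-a}\tilde F_a^2\le6\vartheta H_a(D_a)+2\vartheta^{-1}2^{-a}F_a(t,Z_t)^2.
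\end{equation}

\emph{Step 2: proof of \eqref{k1}.} By monotone convergence we may take $G$ bounded. Assume first that $[G]=1$. By \eqref{dom}, $G$ is dominated by $F_a\lesssim\min\{MG,2^{a\sigma}\}$. In particular $|\eta_0*G|\lesssim1$ and $|w_a|\lesssim2^{a(\sigma-2)}$. Take expectations in \eqref{ito}, use \eqref{Rb} with $\vartheta=\Theta2^{a(\sigma-1)}$ for a large constant $\Theta$, and sum over $a$. Since
\[
\sum_a2^{-a\sigma}\min\{MG,2^{a\sigma}\}^2\lesssim MG,
\]
we obtain, by homogeneity for every bounded $G$,
\[
\E\int_JG(t,Z_t)\,dt\le C\Theta\,(1+\cS(V))\,[G]+\frac C\Theta\,\E\int_JMG(t,Z_t)\,dt.
\]
Apply this successively to $MG,M^2G,\dots$, which satisfy $[M^nG]\le C^n[G]$ and $\|M^nG\|_\infty\le\|G\|_\infty$. For $\Theta$ large the resulting series converges and the remainder tends to zero.

\emph{Step 3: proof of \eqref{k2} and \eqref{k3}.} As \eqref{k3} is homogeneous, we may assume that $\eps:=\|K\|\in(0,1]$. Take $f=K$, the sequence $(F_a)$ of Lemma \ref{morrey}, and $\vartheta=C\eps$. Set
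\[
\mathsf e_a=\eps2^{-a}+\E\int_J\big(|R_a|+\eps^{-1}2^{-a}\tilde F_a^2\big)dt.
\]
By \eqref{Rb}, \eqref{k1} and Lemma \ref{morrey},
\begin{equation}\label{esum}
\sum_a2^{a(\sigma-1)}\mathsf e_a\lesssim\eps+\eps\,\cS(V)+\eps^{-1}\E\int_J\sum_a2^{a(\sigma-2)}F_a(t,Z_t)^2dt\lesssim\eps(1+\cS(V)).
\end{equation}
Write $\|\cdot\|_\gamma$ for the norm of $L^\gamma(\Omega\times\R_+)$, with $\tilde F_a=0$ outside $J$. We have $\|w_a\|_\infty\lesssim\eps2^{-a}\le\mathsf e_a$ and $2^{-a}\|\tilde F_a\|_2\le(\eps2^{-a}\mathsf e_a)^{1/2}\le\mathsf e_a$. So \eqref{ito}, \eqref{wb} and Doob's inequality bound the left side of \eqref{k3} by $C\sum_{a\ge c}\mathsf e_a$. Now \eqref{k3} follows from \eqref{esum}.

Let $A$ be the process in \eqref{k2}. To estimate $D_c[A]$, expand $K=\eta_c*K+\sum_{a\ge c}f_a$ and convolve each term of \eqref{ito} with $\omega_c$.
\begin{itemize}
\item The term $\eta_c*K$ contributes at most $\|\tilde F_c\|_2$ in $L^2$.
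\item The martingale contributes at most $C2^{c-a}\|\tilde F_a\|_2$ in $L^2$, by It\^o's isometry and $\int\omega_c^2\le4^c$.
\item In the term $dw_a$ we integrate by parts. Since $\omega_c'$ has total variation $2\cdot4^c$, the interior part contributes at most $C4^{c-a}\|\tilde F_a\|_2$ in $L^2$. The two endpoints contribute at most $C\mathsf e_a$ in $L^1$.
\item The term $R_a$ contributes at most $\mathsf e_a$ in $L^1$.
\end{itemize}
Thus $D_c[A]=D'+D''$, where $\|D''\|_1\lesssim\sum_{a\ge c}\mathsf e_a$ and, by Cauchy--Schwarz,
\[
2^{-c}\|D'\|_2^2\lesssim2^{-c}\sum_{a\ge c}2^{c-a}\|\tilde F_a\|_2^2\le\sum_{a\ge c}\mathsf e_a.
\]
Hence $\E\int H_c(D_c[A])\,dt\lesssim\sum_{a\ge c}\mathsf e_a$. Multiply by $2^{c(\sigma-1)}$ and sum over $c$. Because $\sigma>1$, \eqref{esum} gives \eqref{k2}.
\end{proof}

\paragraph{\bf\em Background}
For a single SDE, critical function drifts are treated in \cite{RZ,Kry}, and subcritical distributional drifts in \cite{FIR,HZ}. Formula \eqref{ito} is a version of the It\^o--Tanaka trick \cite{FGP}. The splitting of the heat kernel is as in \cite{Hai}. The summation over scales in Step 2 is Hedberg's \cite{Hed}, and working with Morrey norms follows Krylov \cite{Kry}. The relaxed process $Z^a$ resembles the generalised couplings of \cite{BM}. The feature we need is that Proposition \ref{key} allows an arbitrary adapted drift, so it applies to the difference of two particles whatever the others do.

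\section{The mean-field equation}\label{s3}

\subsection{Notations and preliminary results}

From now on constants may also depend on $L$, $\varphi$ and $K$. We use the Littlewood--Paley blocks $\Delta_j$, Bernstein's inequalities, and the heat flow estimates for these blocks \cite[Chapter 2]{BCD}. A prime on an exponent denotes its conjugate.

For each of the two kernels let $\theta=1-2/q\in[0,1]$, with $q$ its own time exponent. Put $\alpha=\theta/2$ for $\varphi$ and $\alpha=\max\{\beta,\theta/2\}$ for $K$, and define $r$ by $d/r=\theta-\alpha$. Then $\alpha\le1/2$, $d/r\le1/2$ and $E\subset B^{-\alpha}_{r,\infty}$. Choose $\ell\in(1,2)$ with $\kappa:=d/\ell'<(\sigma-1)/2$. For $\rho\in\cP(\R^d)$ define
\[
\lambda(\rho)=\|\rho\|_{B^{\sigma/2}_{1,\infty}}^{2/\sigma},\qquad\Lambda(\rho)=\|\rho\|_{B^1_{1,\infty}}+\|\rho\|_{B^1_{\ell,\infty}}^{1/(1+\kappa)}.
\]
Then $1\lesssim\lambda\lesssim\Lambda$ and $\|\Delta_j\rho\|_1\lesssim\min\{1,(2^{-j}\lambda)^{\sigma/2},2^{-j}\Lambda\}$. Summing over $j$ gives, for $f\in E$,
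\begin{equation}\label{bern}
\|\rho\|_{\gamma'}\lesssim\lambda^{d/\gamma}\ \ \text{if }d/\gamma<\sigma/2,\qquad\|f*\rho\|_r\lesssim\|f\|_E\lambda^\alpha,\qquad\|f*\rho\|_\infty\lesssim\|f\|_E\Lambda^\theta.
\end{equation}
For $\theta=0$ the last two bounds are trivial, as $E=L^\infty$. For $\theta=1$ we have $\ell'>r=2d$, and the last bound follows from $\|\Delta_j(f*\rho)\|_\infty\lesssim\|f\|_E\min\{2^j,2^{-j\kappa}\Lambda^{1+\kappa}\}$.

Let $k^{(a)}=\eta_a*k$, and let $b^{(a)}$ be the drift \eqref{mv} built from $\varphi^{(a)}$ and $K^{(a)}$. It is bounded and continuous. We also write $b^{(\infty)}=b$.

\begin{lm}\label{drift}
For every $\eps>0$ there is $f_\eps\in L^2(0,T)$ such that, for a.e.\ $t$, all $a\le\infty$ and all $\rho$ for which the right side is finite,
\begin{gather}
\|b^{(a)}_t(\cdot,\rho)\|_\infty\le\eps\Lambda(\rho)+f_\eps(t),\label{binf}\\
\|b^{(a)}_t(\cdot,\rho)\rho\|_1+\lambda(\rho)^{-\kappa}\|b^{(a)}_t(\cdot,\rho)\rho\|_\ell\lesssim\lambda(\rho)+f_1(t).\label{bflux}
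\end{gather}
For a.e.\ $t$ we have $b_t^{(a)}(\cdot,\rho)\to b_t(\cdot,\rho)$ in $L^1(\rho)$ whenever $\lambda(\rho)<\infty$. Moreover $b^{(a)}_t\to b_t$ uniformly on compact subsets of $\R^d\times\{\Lambda\le\Lambda_0\}$, for each $\Lambda_0$. In particular $b_t$ is continuous on these sets.
\end{lm}

\begin{proof}
Split $k=k'+k''$ as in \eqref{split}. For all $a$ we have $\|(k')^{(a)}_t\|_E\le h(t)$, where $h$ is a multiple of the maximal function of $t\mapsto\|k'_t\|_E$. If $q<\infty$, then $h\in L^q$ and $hy^\theta\le\eps y+C(\eps)h^{q/2}$ for $y\ge0$. If $q=\infty$, the splitting can be chosen with $h\le\eps$. Now \eqref{binf} follows from \eqref{bern}. So does \eqref{bflux}, by H\"older's inequality and $d/r+\kappa<\sigma/2$.

By Lebesgue's differentiation theorem, for a.e.\ $t$ the kernels $k^{(a)}_t$ converge to $k_t$ as distributions, and they are bounded in $E+L^\infty$. Hence each block $\Delta_jk_t^{(a)}*\rho(x)$ converges boundedly, and uniformly for $(x,\rho)$ in compact sets. The estimates behind \eqref{bern} show that the series in $j$ converges uniformly in $a$. It does so in $L^r+L^\infty$ if $\lambda(\rho)<\infty$, and in $L^\infty$ uniformly on $\{\Lambda\le\Lambda_0\}$. Since $\rho\in L^1\cap L^{r'}$, and $\psi$ is continuous with linear growth, both convergence statements follow.
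\end{proof}

Let $\sY$ be the space of functions on $(0,T)$ with finite norm
\[
\|y\|_{\sY}=\inf\big\{c+\|f\|_{L^2}:\ c\ge0,\ |y|\le ct^{-1/2}+f\big\}.
\]
Then $\sY_0\subset\sY\subset L^{2,\infty}\subset L^\sigma$. Let $\cM y$ be the Hardy--Littlewood maximal function of $|y|^{1+\kappa}$, raised to the power $1/(1+\kappa)$. The operator $\cM$ is sublinear. It is bounded on $L^\sigma$ and on $\sY$, because $1+\kappa<\sigma<2$ and $\cM(t^{-1/2})\lesssim t^{-1/2}$.

For an It\^o process $dX=v\,dt+dW$ with marginals $\rho_t$, we write $\bar v(t)=(\E|v_t|^2)^{1/2}$ and call $\Phi_t=\E[v_t\mid X_t=\cdot\,]\rho_t$ its \emph{flux}. If $\E\int|v|<\infty$, Duhamel's formula reads
\begin{equation}\label{duh}
\rho_t=e^{t\Delta/2}\rho_0-\int_0^t\operatorname{div}e^{(t-\tau)\Delta/2}\Phi_\tau\,d\tau.
\end{equation}

\subsection{Regularity of the marginals}

\begin{lm}\label{regu}
Let $X=X_0+V+W$, with $V$ continuous and adapted, and let $\rho_t=\law(X_t)$.
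\begin{enumerate}[label=(\alph*)]
\item We have $\int_0^T\lambda(\rho_t)^\sigma dt\lesssim1+\cS(V)$.
\item If $V=\int v$ and $\E\int|v|<\infty$, then $\Lambda(\rho_t)\lesssim t^{-1/2}+\cM\big(\|\Phi\|_1+\|\Phi\|_\ell^{1/(1+\kappa)}\big)(t)$.
\item There is $\eps_0>0$ such that, if $\bar v\in L^\sigma$ and $\bar v(t)\le\eps_0\Lambda(\rho_t)+y(t)$, then $\|\Lambda(\rho_\cdot)\|_{\sY}\lesssim1+\|y\|_{\sY}$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Let $j\ge0$ and $y_j(t)=\E|D_j[V](t)|$. The process $X-4^{-j}D_j[V]$ has drift $D_j[V]$. Replacing $X_t$ by it changes $\Delta_j\rho_t$ by at most $C2^{-j}y_j(t)$ in $L^1$. Applying \eqref{duh} to this process gives
\[
\|\Delta_j\rho_t\|_1\lesssim e^{-c4^jt}+2^{-j}y_j(t)+2^{-j}\int_0^t4^je^{-c4^j(t-\tau)}y_j(\tau)\,d\tau.
\]
The left side is also bounded, and $\min\{1,2^{-j}y\}^2\le2^{1-j}H_j(y)$. Jensen's inequality therefore yields
\[
\int_0^T\|\Delta_j\rho_t\|_1^2\,dt\lesssim4^{-j}+2^{-j}\,\E\int H_j(D_j[V])\,dt.
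\]
Multiply by $2^{j\sigma}$ and sum over $j$.

(b) By \eqref{duh}, for $j\ge0$,
\[
2^j\|\Delta_j\rho_t\|_\ell\lesssim2^{j(1+\kappa)}e^{-c4^jt}+\int_0^t4^je^{-c4^j(t-\tau)}\|\Phi_\tau\|_\ell\,d\tau.
\]
The first term is at most $Ct^{-(1+\kappa)/2}$, and the second is bounded by a multiple of the maximal function of $\|\Phi\|_\ell$. The same holds with $(\ell,\kappa)$ replaced by $(1,0)$.

(c) We have $\|\Phi\|_1\le\bar v$. Since $2\kappa<\sigma/2$, H\"older's inequality and \eqref{bern} give $\|\Phi\|_\ell\le\bar v\|\rho\|_{\ell/(2-\ell)}^{1/2}\lesssim\bar v\lambda^\kappa$. So, for every $\delta>0$,
\begin{equation}\label{flux}
\|\Phi\|_1+\|\Phi\|_\ell^{1/(1+\kappa)}\le\delta\lambda+C_\delta\bar v.
\end{equation}
By \eqref{Sprop} and (a) we have $\lambda\in L^\sigma$, and then $\Lambda\in L^\sigma$ by (b). Choose $\delta$ small and then $\eps_0$ small. From (b) and \eqref{flux} we get
\[
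\Lambda\le\delta'\cM\Lambda+y_1,\qquad y_1=C(t^{-1/2}+\cM y),
\]
where $\delta'\cM$ has norm at most $1/2$ on both $L^\sigma$ and $\sY$. Iterate this inequality. Since $(\delta'\cM)^n\Lambda\to0$ in $L^\sigma$, we obtain $\Lambda\le\sum_{n\ge0}(\delta'\cM)^ny_1$.
\end{proof}

\begin{prop}\label{limreg}
Let $X=X_0+V+W$ have law $\nu$, where $V$ is continuous and adapted and $\cS(V)<\infty$. Suppose that, in probability and along a sequence $a\to\infty$,
\[
V_t=\int_0^tu_s\,ds+\lim_a\int_0^tb^{(a)}_s(X_s,\nu_s)\,ds,
\]
where $u$ is progressively measurable and $\E\int|u|^2<\infty$. Then $\Lambda(\nu_\cdot)\in\sY$, $\nu\in\cD$, and $dX=(b(X,\nu)+u)\,dt+dW$.
\end{prop}

\begin{proof}
By Lemma \ref{regu}(a), $\lambda(\nu_\cdot)\in L^\sigma$. Lemma \ref{drift} and dominated convergence then give the equation. Estimate the flux of $b$ by \eqref{bflux} and that of $u$ by \eqref{flux}. This gives $\|\Phi\|_1+\|\Phi\|_\ell^{1/(1+\kappa)}\lesssim\lambda+f_1+\bar u$, so $\Lambda(\nu_\cdot)\in L^\sigma$ by Lemma \ref{regu}(b). By \eqref{binf}, the drift $v=b+u$ now satisfies $\bar v\le\eps_0\Lambda+f_{\eps_0}+\bar u\in L^\sigma$. Hence $\Lambda(\nu_\cdot)\in\sY$ by Lemma \ref{regu}(c). Finally \eqref{binf}, used for all $\eps$, shows that $\nu\in\cD$.
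\end{proof}

\subsection{Uniqueness and the entropy formula}

Consider two It\^o processes whose marginals $\rho,\tilde\rho$ agree at the left endpoint $t_0$ of an interval $J$, and put $\mathsf D(t)=\|\Phi_t-\tilde\Phi_t\|_1$. For $0\le\alpha\le1/2$, formula \eqref{duh} gives
\[
\|\rho_t-\tilde\rho_t\|_{B^\alpha_{1,1}}\lesssim\int_{t_0}^t(t-\tau)^{-(1+\alpha)/2}\,\mathsf D(\tau)\,d\tau.
\]
By O'Neil's inequalities \cite{ON}, for $1<\sigma<1/\gamma$ fractional integration of order $\gamma$ maps $L^\sigma$ to the Lorentz space $L^{\sigma/(1-\gamma\sigma),\sigma}$, and multiplication by an element of $L^{1/\gamma,\infty}$ maps this space back to $L^\sigma$. With $\gamma=(1-\alpha)/2$ we obtain, for any weight $w$,
\begin{equation}\label{oneil}
\big\|\,w\,\|\rho-\tilde\rho\|_{B^\alpha_{1,1}}\big\|_{L^\sigma(J)}\lesssim\|w\|_{L^{2/(1-\alpha),\infty}(J)}\|\mathsf D\|_{L^\sigma(J)}.
\end{equation}
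Note that $\|g\|_{L^{2,\infty}(J)}\to0$ as $|J|\to0$ when $g\in\sY_0$, uniformly in the position of $J$.

\begin{lm}\label{lin}
Let $\mathsf b$ be a Borel vector field with $\|\mathsf b_t\|_\infty\le g(t)$, where $g\in\sY_0$. Then $dX=\mathsf b_t(X)\,dt+dW$ is well posed in law for every initial time and law. If $P$ is the law of the solution started from $\rho_0$, then
\begin{equation}\label{ent}
R(\mu\|P)=\min\Big\{R(\mu_0\|\rho_0)+\frac12\E\int_0^T|u_t|^2dt\Big\}.
\end{equation}
The minimum is over weak solutions of $dX=(\mathsf b_t(X)+u_t)\,dt+dW$ with law $\mu$ and progressively measurable $u$.
\end{lm}

\begin{proof}
For initial times $t_0>0$ we have $g\in L^2(t_0,T)$, and Girsanov's theorem applies. For two solutions started at time $0$ we have $\mathsf D\le g\|\rho-\tilde\rho\|_1$. By \eqref{oneil} with $\alpha=0$, their marginals agree on a short interval. The laws then agree on $[\delta,T]$ for all small $\delta>0$, and hence on $[0,T]$.

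For existence, consider the drifts $\mathsf b\mathbf 1_{t>1/n}$. The laws of the solutions are tight because $g\in L^1$. For two of them with indices at least $n$, we have $\mathsf D\le g\|\rho-\tilde\rho\|_1+2g\mathbf 1_{t\le1/n}$. So \eqref{oneil} shows that the marginals are Cauchy in $L^\sigma_tL^1_x$ on a short interval. By the Markov property, the restrictions of the laws to any $[\delta,T]$ converge in total variation. The limit solves the equation.

If $R(\mu\|P)<\infty$, the Girsanov--F\"ollmer theorem \cite{Leo} provides a control $u$ for which the expression in braces is at most $R(\mu\|P)$. Conversely, take any solution for which this expression is finite. Switch off $u$ when $\int|u|^2$ reaches $n$, and continue with the uncontrolled equation. By Girsanov's theorem and uniqueness, the entropy of the resulting law with respect to $P$ is at most the expression in braces. Let $n\to\infty$ and use lower semicontinuity of the entropy.
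\end{proof}

By \eqref{ent} and Lemma \ref{regu}(c),
\begin{equation}\label{finite}
\Lambda(\mu_\cdot)\in\sY\qquad\text{whenever }\cF(\mu)<\infty\text{ or }R(\mu\|\W)<\infty.
\end{equation}
The zeros of $\cF$ are exactly the solution laws of \eqref{mv} that lie in $\cD$.

\begin{prop}\label{uniq}
If $\psi$ is Lipschitz in $(\rho,z)$, uniformly in $x$, then $\cF$ has at most one zero.
\end{prop}

\begin{proof}
Let $\mu,\tilde\mu$ be zeros, with drifts bounded by $g\in\sY_0$, so that $\mathsf D\le2g\in L^\sigma$. Split both kernels as in \eqref{split}. The bounded Lipschitz distance is dominated by the $L^1$ distance. So \eqref{bern} gives
\[
\mathsf D(t)\lesssim(g(t)+1+C_\eps)\|\mu_t-\tilde\mu_t\|_1+\sum_{k\in\{\varphi,K\}}\|k'_t\|_E\,\Lambda(\tilde\mu_t)^{d/r}\,\|\mu_t-\tilde\mu_t\|_{B^\alpha_{1,1}}.
\]
We have $1/q+d/(2r)=(1-\alpha)/2$, and $\Lambda(\tilde\mu_\cdot)\in L^{2,\infty}$ by \eqref{finite}. Hence the weights in the sum have $L^{2/(1-\alpha),\infty}(J)$ norm $O(\eps)$ when $|J|\le1/C_\eps$. Choose $\eps$ small and then $|J|$ small. If the marginals agree at the left endpoint of $J$, then \eqref{oneil} gives $\|\mathsf D\|_{L^\sigma(J)}\le\frac12\|\mathsf D\|_{L^\sigma(J)}$. After finitely many steps we find that all marginals agree. Therefore $\mu=\W^\mu=\W^{\tilde\mu}=\tilde\mu$.
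\end{proof}

\paragraph{\bf\em Background}
The idea of deriving Besov regularity of a law by comparison with a simpler process, used in Lemma \ref{regu}(a), is due to Debussche and Romito \cite{DR}. For the well-posedness of McKean--Vlasov equations with distributional kernels see \cite{HRW} and the references there.

\section{The particle system}\label{s4}

\subsection{Notations and preliminary results}

Fix a regularisation. Let $b^{N,i}$ be the drift of the $i$th particle in \eqref{sys} with kernels $(\varphi^N,K^N)$, and let $P^N\in\cP(S^N)$ be the law of this system. A \emph{controlled system} is a weak solution of
\[
dX^i_t=\big(b^{N,i}_t(X_t)+u^i_t\big)dt+dW^i_t,\qquad i=1,\dots,N,
\]
with any initial law and progressively measurable controls $u^i$. Its \emph{cost} is
\[
\cC_N=\frac1NR\big(\law(X_0)\|\rho_0^{\otimes N}\big)+\frac1{2N}\sum_i\E\int_0^T|u^i_t|^2dt.
\]
By \eqref{ent} in dimension $Nd$, we have $R(\law(X)\|P^N)\le N\cC_N$. Moreover, every law of finite entropy is realised by a controlled system for which equality holds. Write $V^i=X^i-X^i_0-W^i$, $U^i=\int_0^\cdot u^i$ and $Z^{ij}=X^i-X^j$.

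\begin{lm}\label{apriori}
For controlled systems with $\cC_N\le\bar C$ there is a constant $C$, independent of $N$, such that $\frac1N\sum_i\cS(V^i)\le C$ and
\begin{gather}
\frac1{N^2}\sum_{i\ne j}\E\int_0^TG(t,Z^{ij}_t)\,dt\le C[G],\label{p1}\\
\frac1{N^2}\sum_{i\ne j}\E\sup_{t\le T}\Big|\int_0^t(K^N-\eta_a*K^N)(s,Z^{ij}_s)\,ds\Big|\le C2^{-a(\sigma-1)}.\label{p2}
\end{gather}
The same holds, uniformly in $n$, if $(\varphi^N,K^N)$ is replaced by $(\varphi^n,K^n)$.
\end{lm}

\begin{proof}
Split the kernels as in \eqref{split}, with $\eps\le1$, and let $|J|\le1/C_\eps$. Put $V^{i,J}=\int_0^\cdot\mathbf 1_J\,dV^i$ and $\bar\cS=\frac1N\sum_i\cS(V^{i,J})$. This quantity is finite, because $b^{N,i}$ is bounded. By \eqref{Sprop} and convexity,
\[
\bar\cS\lesssim(1+C_\eps)^\sigma+\bar C+\frac1{N^2}\sum_{i\ne j}\Big(\E\int_J|\varphi'_t(Z^{ij}_t)|^\sigma dt+\cS\Big(\int_0^\cdot\mathbf 1_JK'_s(Z^{ij}_s)\,ds\Big)\Big).
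\]
Apply \eqref{k1} and \eqref{k2} to $Z^{ij}$, with $G=|\varphi'|^\sigma\mathbf 1_J$ and the kernel $K'\mathbf 1_J$. The last term is then at most $C\eps(1+\bar\cS)$, where $C$ does not depend on $\eps$. For small $\eps$ this bounds $\bar\cS$. Covering $[0,T]$ by finitely many such intervals bounds $\frac1N\sum_i\cS(V^i)$. Now \eqref{p1} and \eqref{p2} follow from \eqref{k1} and \eqref{k3} with $J=[0,T]$.
\end{proof}

\subsection{Limits of controlled systems}

\begin{prop}\label{compact}
Consider controlled systems of bounded cost, along a sequence $N\to\infty$. The random measures $\Pi^N=\frac1N\sum_i\delta_{(X^i,W^i,U^i)}$ are tight. Let $\Pi$ be their limit in law along a subsequence, and let $\nu$ be its $X$-marginal. Then, almost surely, $\nu\in\cD$, $\Lambda(\nu_\cdot)\in\sY$, and under $\Pi$
\[
dX_t=b_t(X_t,\nu_t)\,dt+dU_t+dW_t,
\]
where $W$ is a Brownian motion. Moreover $\cF(\nu)\le\cC(\Pi)$ for a random variable $\cC(\Pi)$ with $\E\,\cC(\Pi)\le\liminf\cC_N$, the lower limit being taken along the subsequence.
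\end{prop}

\begin{proof}
\emph{Tightness.} The measures $\frac1N\sum_i\law(X^i_0)$ have bounded entropy with respect to $\rho_0$. On average over $i$, the controls are bounded in $L^2$, and the $\psi$-terms are bounded in $L^\sigma$ by \eqref{p1} with $G=|\varphi^N|^\sigma$. By \eqref{p2}, the integral of the $K$-term is within mean distance $C2^{-a(\sigma-1)}$ of a path whose Lipschitz constant depends only on $a$. Hence the mean measures $\E\Pi^N$ are tight, and so are the $\Pi^N$.

\emph{Replacement of the drift.} We claim that
\begin{equation}\label{repl}
\lim_{a\to\infty}\limsup_{N\to\infty}\frac1N\sum_i\E\sup_{t\le T}\Big|V^i_t-U^i_t-\int_0^tb^{(a)}_s(X^i_s,z^N_s)\,ds\Big|=0.
\end{equation}
For fixed $a$, the terms $j=i$ in $\varphi^{(a)}*z^N$ and $K^{(a)}*z^N$ are $O(1/N)$. For the $K$-term we use \eqref{p2}, tightness, and the fact that $\eta_a*K^N\to K^{(a)}$ boundedly and locally uniformly.

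For the $\psi$-term, let $\mathfrak m^N$ be the measure on $[0,T]\times\R^d$ defined by the left side of \eqref{p1}. These measures are tight. They are uniformly absolutely continuous, since $[\mathbf 1_B]\to0$ as $|B|\to0$. The functions $\varphi^N$ and $\varphi^{(a)}$ are bounded in $L^\sigma(\mathfrak m^N)$ and converge to $\varphi$ locally in Lebesgue measure. Hence $\int|\varphi^N-\varphi^{(a)}|\,d\mathfrak m^N\to0$ as $N,a\to\infty$. Since $\psi$ is uniformly continuous on compact sets and has linear growth, \eqref{repl} follows.

\emph{Passage to the limit.} Let $s<t$, and let $\Psi$ be a bounded continuous function of the paths up to time $s$. By orthogonality, the integral of
\[
\Psi\cdot\big(e^{\mathrm i\xi\cdot(W_t-W_s)}-e^{-|\xi|^2(t-s)/2}\big)
\]
against $\Pi^N$ has second moment $O(1/N)$. So, almost surely, $W$ is a Brownian motion under $\Pi$ in the filtration of $(X,W,U)$. Set
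\[
\cC(\Pi)=R(\nu_0\|\rho_0)+\frac12\E_\Pi\int_0^T|\dot U_t|^2dt.
\]
The second term is lower semicontinuous in $\Pi$. For the first, let $\Xi\le R(\cdot\|\rho_0)$ be bounded and continuous. The entropy inequality, Sanov's theorem and Varadhan's lemma give
\[
\E\,\Xi(z^N_0)\le\frac1NR\big(\law(X_0)\|\rho_0^{\otimes N}\big)+o(1).
\]
Letting $\Xi$ increase to $R(\cdot\|\rho_0)$, we obtain $\E\,\cC(\Pi)\le\liminf\cC_N$.

By Lemma \ref{apriori} and Fatou's lemma, almost surely $\cS(X-X_0-W)$ is finite under $\Pi$. Since $b^{(a)}$ is bounded and continuous, \eqref{repl} passes to the limit. Along a subsequence in $a$, the hypotheses of Proposition \ref{limreg} therefore hold for almost every $\Pi$. That proposition and \eqref{ent} complete the proof.
\end{proof}

\subsection{Construction of nearly optimal controls}

\begin{prop}\label{recover}
Let $\cF(\mu)<\infty$ and $\eps>0$. There are controlled systems such that $\limsup_N\cC_N\le\cF(\mu)+\eps$ and $\mathbb P(d_{BL}(z^N,\mu)<\eps)\to1$.
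\end{prop}

\begin{proof}
Let $dY=(b(Y,\mu)+u)\,dt+dW$ attain the minimum in \eqref{ent}, and take independent copies $(Y^i,W^i,u^i)$. Fix $\delta\in(0,T/2)$ and $a<\infty$. Let $\pi$ be the projection of $\R^d$ onto the closed ball of radius $\sqrt\delta$. We start from $X^i_0=Y^i_0$ and use the controls $u^i+\hat u^i$, where
\begin{equation}\label{feed}
\hat u^i_t=\mathbf 1_{t>\delta}\big(b_t(Y^i_t,\mu_t)-b^{(a)}_t(X^i_t,z^N_t)\big)-\mathbf 1_{\delta<t\le2\delta}\,\delta^{-1}\pi(X^i_\delta-Y^i_\delta).
\end{equation}
This system can be solved on the given probability space. Indeed, on $[0,\delta]$ and then on $[\delta,T]$, it is an SDE with bounded Borel drift, driven by a process whose conditional law is absolutely continuous with respect to Wiener measure. Such equations have strong solution maps by Veretennikov's theorem \cite{Ver}.

By \eqref{finite} and Lemma \ref{drift}, the right side of \eqref{feed} is continuous in $(X^i,Y^i,z^N)$ for a.e.\ $t$. It is also bounded by a fixed function in $L^2(0,T)$. In particular the cost is bounded. Add the coordinates $(Y^i,\int u^i)$ to $\Pi^N$, and apply Proposition \ref{compact} and the law of large numbers. Almost every realisation $\Pi$ of every limit point has the following properties. The triple $(Y,W,u)$ has its original law, $X_0=Y_0$, $\Lambda(\nu_\cdot)\in\sY$, and
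\[
dX=\big(b(X,\nu)+u+\hat u\big)dt+dW,
\]
where $\hat u$ is given by \eqref{feed} with $\nu$ in place of $z^N$. We estimate $\hat u$ and $X-Y$ uniformly over all such $\Pi$.

\emph{Step 1: a uniform bound.} By \eqref{binf} with $\eps_0/2$, the drift $v$ of $X$ satisfies
\[
\bar v\le\eps_0\Lambda(\nu_t)+2f_{\eps_0/2}+\|b_t(\cdot,\mu_t)\|_\infty+\bar u+2t^{-1/2}.
\]
Lemma \ref{regu}(c) gives $\|\Lambda(\nu_\cdot)\|_{\sY}\le C$, with $C$ independent of $a$, $\delta$ and $\Pi$. Put
\[
g(t)=\|b_t(\cdot,\mu_t)\|_\infty+\sup_{a'\le\infty}\|b_t^{(a')}(\cdot,\nu_t)\|_\infty.
\]
For every $\eps'>0$ we have
\begin{equation}\label{gb}
g(t)\le\eps'\big(\Lambda(\mu_t)+\Lambda(\nu_t)\big)+2f_{\eps'}(t).
\end{equation}

\emph{Step 2: the initial layer.} By \eqref{gb},
\[
\delta^{-1/2}\|g\|_{L^1(0,2\delta)}+\|g\|_{L^2(\delta,2\delta)}=o_\delta(1)\qquad\text{as }\delta\to0,
\]
uniformly in $a$ and $\Pi$. Since $|X_\delta-Y_\delta|\le\int_0^\delta g$, the projection $\pi$ is inactive for small $\delta$. Consequently $\|\hat u\|_{L^2(0,2\delta)}=o_\delta(1)$, $|X_t-Y_t|\le3\sqrt\delta$ for $t\le2\delta$, and
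\begin{equation}\label{diff}
X_t-Y_t=\int_\delta^t\big(b_s-b^{(a)}_s\big)(X_s,\nu_s)\,ds\qquad\text{for }t\ge2\delta.
\end{equation}

\emph{Step 3: $a\to\infty$ with $\delta$ fixed.} Choose any such $\Pi$ for each $a$. The difference $X-Y$ is uniformly bounded, so the marginals $\nu_t$ stay in a fixed compact subset of $\cP(\R^d)$. The set $\{t:\Lambda(\nu_t)>\Lambda_0\}$ has measure at most $C/\Lambda_0$. By Lemma \ref{drift}, the integrand in \eqref{diff} therefore tends to zero in $\Pi\otimes dt$-measure. It is also bounded in $L^2$. Hence $\E_\Pi\sup_{t\ge2\delta}|X_t-Y_t|\to0$, and $\nu_t\to\mu_t$ for $t\ge2\delta$.

A second application of Lemma \ref{drift} shows that $\hat u\to0$ in measure on $(2\delta,T]$. On this interval $|\hat u|\le g$, and $\Lambda(\mu_\cdot)$ and $\Lambda(\nu_\cdot)$ are bounded in $L^2$. So \eqref{gb} makes $|\hat u|^2$ uniformly integrable, and $\E_\Pi\int_{2\delta}^T|\hat u|^2\to0$.

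Thus, for $\delta$ small and then $a$ large, $\E_\Pi\int_0^T|\hat u|^2$ and $d_{BL}(\nu,\mu)$ are as small as we wish, uniformly in $\Pi$. Both are bounded continuous functionals of $\Pi$. The initial entropy per particle equals $R(\mu_0\|\rho_0)$, so the proposition follows.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $F\subset\cP(S)$ be closed. Consider a subsequence along which $-\frac1N\log Q^N(F)$ converges to a finite limit. The law $P^N(\,\cdot\mid z^N\in F)$ is realised by a controlled system of cost $-\frac1N\log Q^N(F)$. In Proposition \ref{compact} we have $\nu\in F$ almost surely, so the limit is at least $\inf_F\cF$. This is the upper bound.

Let $O$ be open and let $\mu\in O$ satisfy $\cF(\mu)<\infty$. For small $\eps$, the systems of Proposition \ref{recover} satisfy $\mathbb P(z^N\in O)\to1$. The entropy inequality gives
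\[
\log Q^N(O)\ge-\frac{N\cC_N+\log2}{\mathbb P(z^N\in O)},
\]
and the lower bound follows.

To see that $\cF$ is good, let $\cF(\mu_n)\le\bar C$. By Proposition \ref{recover} there are $N_n\to\infty$ and controlled systems of cost at most $\bar C+2/n$ such that $d_{BL}(z^{N_n},\mu_n)\to0$ in probability. By Proposition \ref{compact}, a subsequence of $(\mu_n)$ converges to some $\mu$ with $\cF(\mu)\le\bar C$.

(b) Fix $N$ and take zero controls. The bounds of Lemma \ref{apriori} are uniform in $n$, so the tightness argument of Proposition \ref{compact} applies. So does the proof of \eqref{repl}, with $n\to\infty$ in place of $N\to\infty$ and with the terms $j=i$ omitted. Each limit point therefore solves \eqref{sys}, with the drift integral defined as the limit of those for $(\varphi^{(a)},K^{(a)})$. The bound \eqref{p1} passes to the limit, and it shows that the $\psi$-term is the ordinary integral with $\varphi$.

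Now choose a limit point for each $N$, and let $\Xi\in C_b(\cP(S))$. Pick $n_N\ge N$ so that $\frac1N\log\E e^{-N\Xi(z^N)}$ changes by at most $1/N$ when the limit point is replaced by the system with kernels $(\varphi^{n_N},K^{n_N})$. These kernels form a regularisation. By (a), the Laplace principle holds for the limit points with the good rate function $\cF$. This is equivalent to the LDP \cite[Section 1.2]{DE}.

(c) The good rate function $\cF$ has a zero, which is unique by Proposition \ref{uniq}. Almost sure convergence follows from the upper bound and the Borel--Cantelli lemma.

(d) In this case $\|k'_t\|_E$ is integrable in time to a power larger than the lowered exponent $q$. Suppose that $\cF(\mu)<\infty$ or $R(\mu\|\W)<\infty$. By \eqref{finite}, $\Lambda(\mu_\cdot)\in L^\gamma$ for all $\gamma<2$. So \eqref{bern} and H\"older's inequality give $\|b_t(\cdot,\mu_t)\|_\infty\in L^2(0,T)$. Thus $\mu\in\cD$, and by \eqref{ent} the entropies $R(\mu\|\W)$ and $R(\mu\|\W^\mu)$ are both finite.
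\end{proof}

\begin{remark}\label{old}
Under the hypotheses of \cite[Theorem 1.1]{HHMT}, the particle law is defined by a Girsanov density. The densities for the truncated kernels $\varphi\mathbf 1_{|\varphi|\le n}$ converge to it in probability. All of them have mean one, so they converge in $L^1$. That particle law is therefore a limit point as in (b), and (d) gives the rate function of \cite{HHMT}.
\end{remark}

\paragraph{\bf\em Background}
The scheme of Proposition \ref{compact} is the weak convergence method of Budhiraja, Dupuis and Fischer \cite{BDF}. The entropic form of the rate function is discussed in \cite{Fis}, and the deduction of an LDP from bounds on entropies in \cite{Mar}. Propagation of chaos is known for subcritical Lebesgue kernels \cite{HRZ}, for $W^{-1,\infty}$ kernels under a condition on the divergence \cite{JW}, and for distributional kernels when the noise is rougher than Brownian motion \cite{GLM}. In \cite{BIR} the environment is a distribution and the kernel is H\"older continuous.

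\section{Optimality of the exponents}\label{s5}

We prove Theorem \ref{sharp}. In both cases we construct a closed set $F$ inside an open set $O$, and a constant $c>0$, such that
\begin{equation}\label{noldp}
Q^N(O)\le e^{-cN}\ \text{ for large odd }N,\qquad\liminf_{N\text{ even}}Q^N(F)>0.
\end{equation}
This excludes any LDP, since the rate function would be at least $c$ on $O$ and would have infimum zero on $F$. Fix an even function $\zeta\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on the unit ball.

\subsection{Beyond the critical line}

Let $E=B^{-\beta}_{p,\infty}$ with $0<\beta<1/2$, or $E=L^p$ with $\beta=0$. Put $\theta=\beta+d/p$ and suppose that $\theta+2/q>1$. Only small times matter, so we take $T\le1$. Choose $0<\gamma_1<\gamma<1/2$ with $\gamma_1(1+\theta)+1/q>1$. The maps $\pi_t(x)=x\,\zeta(t^{-\gamma_1}x)$ are uniformly Lipschitz. Since they have mean zero, scaling gives $\|\pi_t\|_E\lesssim t^{\gamma_1(1+\theta)}$. With $t_N=1/\log N$, define for large $N$
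\[
K^N_t=\frac{\Gamma_N(t)}t\,\pi_t,\qquad\Gamma_N=A_N\mathbf 1_{(t_N/2,t_N]}+\gamma\mathbf 1_{(t_N,T]}.
\]
Let $\mathsf v_N$ solve $\mathsf v_N'=1+2\Gamma_N\mathsf v_N/t$ with $\mathsf v_N(0)=0$. For odd $N$ take $A_N=0$. For even $N$ choose $A_N>0$ so that $\mathsf v_N(t_N)=t_N^{2\gamma}$. Since $\mathsf v_N(t_N)\ge4^{A_N}t_N/2$, we have $A_N\lesssim\log(1/t_N)$. By the choice of $\gamma_1$, it follows that $K^N\to\gamma\pi_t/t$ in $L^q_tE$. Put $\Xi_t(\mu)=\int(|x|\wedge1)\,d\mu_t$.

\emph{Odd $N$.} Consider a controlled system of cost at most $1$. Let $\mathsf m(t)=\frac1N\sum_i\E|X^i_t|^2$ and $\bar u(t)^2=\frac1N\sum_i\E|u^i_t|^2$. The kernel is odd and $x\cdot K^N_t(x)\le\gamma|x|^2/t$. So It\^o's formula gives, for $0<\eps<1-2\gamma$,
\[
\mathsf m'\le d+\frac{2\gamma}t\,\mathsf m+2\sqrt{\mathsf m}\,\bar u\le d+\frac{2\gamma+\eps}t\,\mathsf m+\frac t\eps\,\bar u^2.
\]
As the kernel vanishes near $t=0$, integration gives $\mathsf m(t)\le C_1^2t$, with $C_1$ independent of $N$. Thus $\E\,\Xi_t(z^N)\le C_1\sqrt t$. It follows that $Q^N(\Xi_t>C_1\sqrt t)\le e^{-N}$. Otherwise, conditioning on this event would produce a controlled system that violates the bound.

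\emph{Even $N$.} Let $d\bar X^i=\Gamma_N\bar X^i\,dt/t+dW^i$ with $\bar X^i_0=0$. These are independent centred Gaussian processes with covariance $\mathsf v_N(t)I$ at time $t$. Here $\mathsf v_N(t)\lesssim t^{2\gamma}$ for all $t$, and $\mathsf v_N(t)\ge t^{2\gamma}$ for $t\ge t_N$. Let $\mathsf e(t)=\E|X^1_t-\bar X^1_t|$. By exchangeability, the Lipschitz bound for $\pi_t$ and the Gaussian tails,
\[
\mathsf e(t)\lesssim\int_0^t\frac{\Gamma_N(\tau)}\tau\Big(\mathsf e(\tau)+\exp\big(-c\tau^{-2(\gamma-\gamma_1)}\big)+N^{-1/2}\Big)d\tau.
\]
For $\tau\ge t_N/2$ we have $\int_\tau^T\Gamma_N\,dt/t\lesssim\log(2/\tau)$ and $\Gamma_N(\tau)/\tau\lesssim\tau^{-2}$. Gronwall's lemma gives
\[
\mathsf e(t)\lesssim\int_{t_N/2}^t\tau^{-C}\Big(\exp\big(-c\tau^{-2(\gamma-\gamma_1)}\big)+N^{-1/2}\Big)d\tau\le Ct+o(1).
\]
Hence $\liminf_N\E\,\Xi_t(z^N)\ge ct^\gamma-Ct$. For a small fixed $t$ this exceeds $4C_1\sqrt t$. Since $\Xi_t\le1$, we obtain \eqref{noldp} with $F=\{\Xi_t\ge2C_1\sqrt t\}$ and $O=\{\Xi_t>C_1\sqrt t\}$.

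\subsection{Regularity $-1/2$}

By embedding it suffices to treat $\beta=1/2$. Let $\xi(y)=\cos y-\sin y$, let $e_1$ be the first basis vector, and put $k_\lambda(x)=\sqrt\lambda\,\zeta(x)\,\xi(\lambda x_1)\,e_1$.

\begin{lm}\label{hom}
Fix $N\ge2$, $c>0$ and $K^0\in C_c^\infty$. As $\lambda\to\infty$, the system with kernel $K^0+ck_\lambda$ converges in $L^2(\Omega;S^N)$ to the system with kernel $K^0+c^2N^{-1}\zeta^2e_1$ driven by the same noise.
\end{lm}

\begin{proof}
Write $\zeta_{ij}=\zeta(Z^{ij})$ and $y_{ij}=\lambda Z^{ij}\cdot e_1$. Apply It\^o's formula to $\lambda^{-3/2}\zeta_{ij}\xi(y_{ij})$ and use $\xi''=-\xi$. Up to an error $O(\lambda^{-1/2})$ in $L^2(\Omega;C[0,T])$,
\[
\int_0^t\sqrt\lambda\,\zeta_{ij}\xi(y_{ij})\,ds=\frac cN\int_0^t\zeta_{ij}\,\xi'(y_{ij})\Big(\sum_{l\ne i}\zeta_{il}\xi(y_{il})-\sum_{l\ne j}\zeta_{jl}\xi(y_{jl})\Big)ds.
\]
Now $\xi'(y)\xi(y)=-\cos2y$ and $\xi'(y)\xi(-y)=-1-\sin2y$. So the integrand on the right is $\zeta_{ij}^2$ plus finitely many terms of the form $\phi(X)e^{\mathrm i\lambda n\cdot X}$, with $\phi\in C_b^\infty$ and $n\ne0$. It\^o's formula for $\lambda^{-2}\phi(X)e^{\mathrm i\lambda n\cdot X}$ shows that the time integrals of these terms are $O(\lambda^{-1/2})$, because the drift is $O(\sqrt\lambda)$. Thus $X$ solves the limiting system up to a vanishing error. Gronwall's lemma concludes the proof.
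\end{proof}

For odd $N$ take $K^N=0$. For even $N$, start from the kernel $\zeta^2e_1$ and apply Lemma \ref{hom} with $c=1/N$, a total of $N^3$ times. Each application replaces a portion $N^{-3}\zeta^2e_1$ by an oscillating term $N^{-1}k_{\lambda_l}$. Choose $\lambda_1\ge1$ and $\lambda_{l+1}\ge2\lambda_l$ so large that each step moves the solution by at most $N^{-4}$. The system with kernel
\[
K^N=\frac1N\sum_{l=1}^{N^3}k_{\lambda_l}
\]
is then within $1/N$ of the system with the smooth kernel $\zeta^2e_1$. Its empirical measure therefore converges to the McKean--Vlasov law $\bar\mu$ for that kernel. This law differs from $\W$, since its mean moves in the direction $e_1$.

Integration by parts gives $\|\Delta_jk_\lambda\|_p\lesssim\sqrt\lambda\min\{1,2^j/\lambda\}$. The frequencies are lacunary, so $\|K^N\|_{B^{-1/2}_{p,\infty}}\lesssim1/N$, and $K^N\to0$ in norm. Let $F\subset O$ be a closed and an open ball around $\bar\mu$ such that $\W\notin\overline O$. By Sanov's theorem for odd $N$, \eqref{noldp} holds. This completes the proof of Theorem \ref{sharp}. \qed

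\medskip
\paragraph{\bf\em Background}
Both mechanisms have counterparts for a single SDE. Non-uniqueness of Peano type for supercritical drifts appears in \cite{GG}. The failure of uniqueness at regularity $-1/2$, caused by resonance, is due to Kremp and Perkowski \cite{KP}. In the particle system each resonance is weakened by a factor $1/N$, which is why the construction above accumulates many frequencies.

\end{document}
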